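\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
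\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Endomorphisms of del Pezzo surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every Picard rank and every characteristic, which del Pezzo
surfaces with Du Val or $F$-regular singular points have an int-amplified
endomorphism of degree invertible in the base field. They are quotients of toric
surfaces by finite group schemes acting freely in codimension one, and wild
quotients occur in characteristics $2$ and $3$. In these two characteristics we
also construct klt del Pezzo surfaces which have such an endomorphism but are
not such quotients.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a projective variety over an algebraically closed field $k$ of
characteristic $p\geq 0$. Following Meng \cite{Meng}, we call a surjective
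morphism $f\colon X\to X$ \textit{int-amplified} when $f^*A-A$ is ample for some
ample divisor $A$. All eigenvalues of $f^*$ on $N^1(X)$ then lie outside the unit
circle. We call $f$ \textit{tame} if it is int-amplified and its degree is
invertible in $k$. The basic examples are power maps of toric varieties. A
folklore conjecture, recorded in \cite{Joshi}, predicts that a klt Fano variety
with such an endomorphism is a finite quotient of a toric variety.

Over $\C$, Nakayama \cite{NakayamaStruct,Nakayama} classified the normal
projective surfaces with a non-invertible endomorphism, apart from klt del Pezzo
surfaces of Picard rank $1$. Joshi \cite[Theorem 1.2]{Joshi} treated the
Gorenstein del Pezzo surfaces of rank $1$ in characteristic zero, except for one
surface $S'(E_8)$, which Totaro \cite{Totaro} then excluded. The ones with a tame
endomorphism are the quotients of toric surfaces by finite groups that preserve
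the open torus and act freely in codimension one. Joshi expected the same answer
for $p\neq 2,3$. In the remaining characteristics new surfaces appear.

\begin{example}
Let $p=3$ and let $X$ be the quotient of $\P^2$ by the cyclic permutation of the
coordinates. The only fixed point is $[1:1:1]$, and the volume form of the torus
is invariant. So $X$ is a Gorenstein del Pezzo surface of degree $3$ and rank $1$
with a single singular point, which must be of type $E_6$. Squaring the
coordinates gives an endomorphism of $X$ of degree $4$. In characteristic zero
the $E_6$ cubic has no int-amplified endomorphism \cite{Joshi}.
\end{example}

Our main theorem accounts for all such examples, in any Picard rank. We give the
automorphism group $\Aut(Y)$ of a toric surface its reduced structure. An action
on a surface is \textit{free in codimension one} if it is free outside a finite
set.

\begin{theorem}\label{main}
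Let $X$ be a klt del Pezzo surface over $k$, each of whose singular points is Du
Val or $F$-regular. Then $X$ has a tame endomorphism if and only if $X\cong Y/G$,
where $Y$ is a projective toric surface, $G\subset\Aut(Y)$ is a finite subgroup
scheme acting freely in codimension one, and one of the following holds:
\begin{enumerate}[(a)]
\item $G$ is a finite group of order invertible in $k$;
\item $G$ is a finite group preserving the open torus;
\item $Y$ contains no curve of negative self-intersection.
\end{enumerate}
If all singular points of $X$ are $F$-regular, one can arrange that (a) holds.
\end{theorem}

The hypothesis holds for every Gorenstein del Pezzo surface, and for every klt
del Pezzo surface if $p=0$ or $p>5$. In particular, the theorem of Joshi and
Totaro extends as follows.

\begin{corollary}\label{gorenstein}
Let $p\neq2,3$. A Gorenstein del Pezzo surface of any Picard rank has a tame
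endomorphism if and only if it has the form $Y/G$ with $Y$ toric and $G$ a finite
group preserving the open torus and acting freely in codimension one.
\end{corollary}

One would like to drop the hypothesis on the singular points in Theorem
\ref{main}. This is not possible.

\begin{theorem}\label{counter}
For $p=2$ and $p=3$ there is a klt del Pezzo surface of rank $1$ which has a tame
endomorphism, but is not the quotient of a toric surface by any finite group
scheme acting freely in codimension one.
\end{theorem}

Section \ref{sec:quot} contains the constructions of endomorphisms. For the
converse we combine, as Joshi does, the Bott vanishing theorem of Kawakami and
Totaro \cite{KT} with Riemann-Roch and with lifting to covers. Two changes are
needed. First, we prove a vanishing theorem on the minimal resolution, whose
numerical consequences do not depend on $p$. Second, we lift endomorphisms to
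$\alpha_p$- and $\mu_p$-covers as well as \'etale ones, which removes the points
that are not $F$-regular. Sections \ref{sec:rr} and \ref{sec:one} show that the
final cover is toric.

\section{Preliminaries}

By a \textit{del Pezzo surface} we mean a projective klt surface $X$ with $-K_X$
ample. It is rational and $\Q$-factorial, its cone of curves is polyhedral, and
its nef divisors are semiample \cite{Tanaka}. We write $\rho$ for its Picard
rank, $X^0$ for its smooth locus, $\mu\colon\tX\to X$ for the minimal resolution,
$E$ for the reduced exceptional divisor, and $\tC$ for the strict transform of a
curve $C$. Fundamental groups are \'etale. For the classification of log
canonical surface pairs and for the different, see \cite[Chapters 3, 4]{Kollar}.

We freely replace $f$ by an iterate. A closed set $Z$ is \textit{totally
invariant} if $f^{-1}(Z)=Z$, and \textit{totally periodic} if this holds for an
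iterate. A point which is not totally periodic has infinitely many iterated
preimages.

The exceptional curves over a singular point $x$ form a chain, or a star whose
three branches have determinants
\[
(d_1,d_2,d_3)=(2,2,d),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\]
By Hara \cite{Hara}, $x$ is (strongly) $F$-regular exactly when its graph is a
chain, or a star with $p\nmid 2,6,6,30$ respectively. For $p=0$ we call every klt
point $F$-regular. An $F$-regular local ring is a direct summand of each of its
finite extensions, and its local fundamental group is finite of order invertible
in $k$ \cite{CST}. Du Val points have finite local fundamental group
\cite{Artin}. Both classes are preserved by quasi-\'etale covers.

Let $r=r_x$ be the determinant of the matrix $(-E_i\cdot E_j)$ at $x$. It is the
order of the class group of the completed local ring. For a component $E_i$, let
$\alpha\in(0,1]$ be its log discrepancy and $z$ the corresponding diagonal entry
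of the inverse matrix. We recall their values. If $E_i$ cuts a chain into two
chains of determinants $u,v$, then
\[
\alpha=(u+v)/r,\qquad z=uv/r.
\]
For a star put $\Pi=d_1d_2d_3$, and put $\kappa=4,3,2,1$ in the four cases. The
central curve has $\alpha=\kappa/r$ and $z=\Pi/r$. If $E_i$ cuts a branch of
determinant $d$ into an inner part of determinant $u$ and an outer part of
determinant $v$, then
\[
\alpha=\frac{v\kappa+ur}{dr},\qquad z=\frac{uv}{d}+\frac{v^2\Pi}{d^2r}.
\]
We have $r\geq\kappa$, with equality exactly for Du Val points. In type $(2,2,d)$
the integer $r$ and all $r\alpha$ are even. In type $(2,3,4)$ we have
$r\equiv2\pmod4$, and in type $(2,3,5)$ we have $\gcd(r,30)=1$.

\begin{lemma}\label{graphs}
Suppose $r>1$.
\begin{enumerate}[(i)]
\item A component with $\alpha=1/r$ is the central curve of a star.
\item Suppose $K_X$ generates the local class group. Then $r\geq3$. If moreover
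$C\sim-2K_X$, and $\tC$ meets $\mu^{-1}(x)$ once, transversally, in a component
with $z=2\alpha$, then $r=13$ and $z=14/13$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For chains and for type $(2,2,d)$ we have $r\alpha\geq2$. On a branch of
another star, $r\alpha=1$ requires $\kappa+r\leq d$. This leaves only the Du Val
point $E_7$, where $\alpha=1$.

(ii) The point is neither Du Val nor of type $(2,2,d)$. As $r=2$ occurs only for
$A_1$ and $E_7$, we get $r\geq3$. For a chain, $z=2\alpha$ reads $(u-2)(v-2)=4$,
so $t=\gcd(u,v)\geq3$. Then $t$ divides $r$, and the exceptional coefficients of
$\mu^*C$ are multiples of $t/r$. This is impossible, since $C$ has order $r$ or
$r/2$ in the local class group. For a central curve, $z=2\alpha$ forces type
$(2,2,2)$. On a branch it reads
\[
ru(2-v)=v(v\Pi/d-2\kappa).
\]
Hence $v=1$, and $ru$ lies in $\{3\}$, $\{8,4,2\}$ or $\{13,8,4\}$ in the last
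three types. The conditions on $r$ leave only $r=13$, $d=2$, $u=1$.
\end{proof}

\begin{theorem}[{\cite[Theorem C]{KT}}]\label{KT}
If a normal projective variety $X$ has a tame endomorphism, then
$H^i(X,\Omega^{[j]}_X(D))=0$ for $i>0$, $j\geq0$ and every ample Weil divisor $D$.
\end{theorem}

In characteristic $p$, reflexive forms can have poles on a resolution. We
therefore use slightly smaller sheaves.

\begin{definition}
Let $B$ be a simple normal crossing (snc) divisor on a smooth surface, and $A$ a
$\Q$-divisor with fractional part supported on $B$. Put
\[
\cF^j(A)=\Omega^j(\log B)(\lceil A\rceil-B).
\]
Let $S$ be a reduced divisor on $X$, zero unless otherwise specified, and let $A$
be a $\Q$-divisor on $X$ with fractional part supported on $S$. On a log
resolution of $(X,S)$, take for $B$ the exceptional divisor plus the strict
transform of $S$, and write $\cF^j(A)$ for the sheaf attached to the pullback of
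$A$. Let $\Omega\langle A\rangle$ be the direct image of $\cF^1(A)$ on $X$.
\end{definition}

For example, on $\tX$ we have $\cF^1(-K_X)=T_{\tX}(-\log E)$.

\begin{lemma}\label{chain}
Let $\nu$ contract a chain $\Gamma\subset B$ of rational curves, each meeting the
rest of $B$ at most twice. If $A$ is numerically trivial on $\Gamma$, then
$R^1\nu_*\cF^j(A)=0$ for all $j$.
\end{lemma}
\begin{proof}
Choose $Z>0$ supported on $\Gamma$, with general real coefficients and $-Z$
relatively ample. By the theorem on formal functions, it suffices to show that
$H^1$ vanishes for the successive quotients of the filtration $\cF^j(A-tZ)$,
$t\geq0$. At a jump $t>0$ the quotient is $\Omega^j(\log B)(M)|_{\Gamma_i}$ for
one component $\Gamma_i$. Here $A-tZ-M$ has coefficient $0$ along $\Gamma_i$ and
coefficients in $(0,1]$ along the rest of $B$. If $\Gamma_i$ meets the rest of
$B$ in $l\leq2$ points, then $M\cdot\Gamma_i\geq1-l$. By the residue sequence,
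the quotient is built from line bundles of degrees $M\cdot\Gamma_i$ and
$M\cdot\Gamma_i+l-2$. Both are at least $-1$.
\end{proof}

\begin{lemma}\label{local}
If $x$ is $F$-regular and $D$ is a Weil divisor, then $R^1\mu_*\cF^j(D)_x=0$ for
all $j$.
\end{lemma}
\begin{proof}
Complete at $x$. By Lemma \ref{chain} we may assume that the graph is a star,
with central curve $E_0$. Let $\nu$ contract the branches to points
$P_1,P_2,P_3\in E_0$, and put $A_t=\mu^*D-t\nu^*E_0$. Since
$R^1\nu_*\cF^j(A_t)=0$, it suffices to show $H^1(\mathcal P)=0$ for each
successive quotient $\mathcal P$ of the filtration $\nu_*\cF^j(A_t)$.

The quotient at $t>0$ has finite length unless $A_t$ is integral along $E_0$. In
that case $\Delta=A_t|_{E_0}$ has positive degree and fractional part
$\sum(k_i/d_i)P_i$. Modulo torsion, $\mathcal P$ is a subsheaf of
$\Omega^j(\log E)|_{E_0}(\lfloor\Delta\rfloor)$, and equals it away from the
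$P_i$.

Let $\gamma$ be a germ of a curve transversal to the outer end of the $i$th
branch. It generates the class group at $P_i$. So near $P_i$ there are functions
$s,y,h,h_0$ and an integer $l$ with
\[
\dv s+\nu_*A_t=k_i\gamma,\quad \dv y=d_i\gamma,\quad
\dv h=E_0+l\gamma,\quad \dv h_0=d_iE_0 ,
\]
and $y$ restricts to a coordinate on $E_0$. If $k_i>0$, then $s$ times any wedge
product of $d\log y$ and $d\log h$ is regular along $\gamma$, so gives a section
of $\mathcal P$. If $k_i=0$, the same holds for $ys$. In that case we also have
the section $s$ for $j=0$, and for $j=1$ the section $s\,d\log h_0$, with residue
$d_is$.

Let $\Sigma$ be the sum of the $P_i$ with $k_i=0$ and $p\mid d_i$. We conclude
that $\mathcal P$ modulo torsion has a subsheaf of finite colength which is
$\cO(\lfloor\Delta\rfloor)$ for $j=0$, $\omega_{E_0}(\lceil\Delta\rceil)$ for
$j=2$, and an extension of $\cO(\lfloor\Delta\rfloor-\Sigma)$ by
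$\omega_{E_0}(\lceil\Delta\rceil)$ for $j=1$. Now $\deg\lceil\Delta\rceil\geq1$
and $\deg\lfloor\Delta\rfloor>-\sum(1-1/d_i)>-2$. If $\Sigma\neq0$, then by
$F$-regularity the type is $(2,2,d)$ and $\Sigma=P_3$, so
$\deg\lfloor\Delta\rfloor\geq0$. Thus all these line bundles have degree at least
$-1$.
\end{proof}

\begin{lemma}\label{trace}
The sheaf $\Omega\langle A\rangle$ and the groups $H^i(\cF^1(A))$ do not depend
on the log resolution. Suppose that $f$ is tame and $S$ is totally invariant.
Then pullback and trace define maps
\[
\Omega\langle A\rangle\to f_*\Omega\langle f^*A\rangle\to\Omega\langle A\rangle
\]
with composite $\deg f$, and $f^*\colon H^1(\cF^1(A))\to H^1(\cF^1(f^*A))$ is
injective.
\end{lemma}
\begin{proof}
For a divisorial valuation $v$ and a rational $1$-form $\theta$, let $v(\theta)$
be the order of $\theta$ relative to the logarithmic forms along $v$. Logarithmic
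forms pull back to logarithmic forms. So the local sections of $\cF^1(A)$ are the
forms with $v(\theta)+v(A)>0$ whenever $v$ is exceptional over $X$ or a component
of $S$, and with poles bounded by $A$ along all other curves. This description is
compatible with blowing up and with $f^*$. Together with Lemma \ref{chain},
applied to point blowups, it gives the first statement.

A $1$-form has $v(\theta)>0$ exactly when its product with every logarithmic
$1$-form is a regular $2$-form along $v$. The trace preserves regular $2$-forms.
By the projection formula it preserves regular $1$-forms, and $v(\Tr\theta)>0$
if $w(\theta)>0$ for all $w$ over $v$. Multiplying by the
$\lceil v(A)\rceil$th power of a uniformizer gives the twisted statement.

Finally, lift $f$ to a morphism $g$ between two log resolutions. We have shown
that $\cF^1(A)$ is a summand of $g_*\cF^1(f^*A)$, and $H^1$ of the latter injects
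into $H^1(\cF^1(f^*A))$.
\end{proof}

The next result follows the method of \cite{KT} and of Totaro's logarithmic
version \cite{TotaroLog}.

\begin{proposition}\label{bott}
Let $X$ be a del Pezzo surface with $F$-regular singularities and a tame
endomorphism $f$. Suppose $f^*S=qS$ with $q>1$, and that $E+\widetilde S$ is snc.
If $A$ is ample, then $H^i(\tX,\cF^1(A))=0$ for $i>0$.
\end{proposition}
\begin{proof}
The divisors $A_n=f^{n*}A$ lie in finitely many classes modulo Cartier divisors
and become arbitrarily ample. By Fujita vanishing,
$H^i(X,\Omega\langle A_n\rangle)=0$ for $i>0$ and $n\gg0$. Lemma \ref{trace} now
gives the vanishing of $H^2$, and an injection
\[
H^1(\tX,\cF^1(A))\hookrightarrow\bigoplus_xR^1\mu_*\cF^1(A_n)_x .
\]
The summands with $x\notin S$ vanish by Lemma \ref{local}. For small
$\varepsilon>0$ we have $\cF^1(A)=\cF^1(A-\varepsilon S)$, so the injection
factors through $R^1\mu_*\cF^1(A_n-\varepsilon q^nS)$. At $x\in S$ it therefore
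factors through multiplication by an element of $\mathfrak m_x^{c_n}$, where
$c_n\to\infty$. The summands have bounded length, so the injection is zero for
$n\gg0$.
\end{proof}

\section{Quotients of toric surfaces}\label{sec:quot}

\begin{lemma}\label{equivariant}
Let $\tG$ be a finite group scheme of graded automorphisms of a positively graded
polynomial ring $P$. Suppose that the group generated by $\tG$ and $\Gm$ acts
freely on $\Spec P$ outside a finite union $Z$ of orbit closures. Then there is
$N$ such that, for all large $q\equiv1\pmod N$, there is a finite
$\tG$-equivariant homomorphism $\varphi\colon P\to P$ multiplying degrees by $q$.
\end{lemma}
\begin{proof}
Let $I\subset P^{\tG}$ be the ideal of $Z$. For suitable $N$ there is an
invariant $v$ of degree $q-1$ without zeros on $Z-\{0\}$. Put
$\varphi_0(s)=v^{\deg s}s$. Let $w_1<\dots<w_l$ be the degrees of the variables,
and $V_i$ the quotient of $P_{w_i}$ by the decomposable elements.

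The modules $\Ext^1_{\tG}(V_i,I^mP)$ are finite over $P^{\tG}$ and killed by
powers of $I$. Their sum over $m$ is finite over the Rees algebra of $I$. Hence
we can choose $m_0\gg m_1\gg\dots\gg m_l\geq1$, independent of $q$, such that the
maps
\[
\Ext^1_{\tG}(V_i,I^{m_{i-1}}P)\to\Ext^1_{\tG}(V_i,I^{m_i}P)
\]
vanish. Suppose $\varphi$ is defined on the subring generated in degrees less
than $w_i$, with $\varphi\equiv\varphi_0$ modulo $I^{m_{i-1}}P$. The vanishing
lets us extend it equivariantly to $P_{w_i}$, with $\varphi\equiv\varphi_0$
modulo $I^{m_i}P$.

We may change this extension by any equivariant map $V_i\to(I^{m_i}P)_{qw_i}$.
These maps are sections of a vector bundle of rank $\dim V_i$ on the free
quotient of $\Spec P-Z$, and they generate it for $q\gg0$. So a general choice
lowers the dimension of the common zero set outside $Z$ by $\dim V_i$. After the
last step that set is empty. On $Z$ the map agrees with $\varphi_0$. Thus the
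images of the variables vanish together only at the origin, and $\varphi$ is
finite.
\end{proof}

\begin{proposition}\label{easy}
Every quotient $Y/G$ as in Theorem \ref{main} has a tame endomorphism.
\end{proposition}
\begin{proof}
It suffices to find a $G$-equivariant endomorphism of $Y$ acting on $N^1(Y)$ by
an integer $q>1$ invertible in $k$.

In case (b) we argue as in \cite[Lemma 2.6]{NakayamaStruct}. The group $G$ acts
on the torus $T$ through $T\rtimes\mathrm{GL}_2(\Z)$. Since $H^1(G,T)$ is
torsion, we can move the origin so that all translation parts are $N$-torsion for
some $N$. The $q$th power map then commutes with $G$ for $q\equiv1\pmod N$.

For the other cases let $P$ be the Cox ring of $Y$, a polynomial ring. The group
$\Aut(Y)$ is the quotient, by $H=\Spec k[\Cl(Y)]$, of the group of automorphisms
of $P$ permuting the graded pieces \cite{Cox}. Let $\widehat G$ be the preimage
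of $G$. By \cite{Brion}, $\widehat G$ is generated by the maximal torus of $H$
and a finite subgroup scheme $\tG$. If $\rho(Y)=1$, we apply Lemma
\ref{equivariant} to $P$.

Let $\rho(Y)\geq2$. Then $P=\operatorname{Sym}(\bigoplus V_i)$, where
$\widehat G$ acts linearly and permutes spaces $V_i$ of dimension at most $2$. In
case (a) this holds because $\widehat G$ is linearly reductive, and the $V_i$ are
the graded pieces of an invariant space of generators. In case (c) the fan has
two pairs of opposite rays, and each pair spans one $V_i$. In both cases each
component of the irrelevant locus is cut out by some of the $V_i$. It is
therefore enough to find, for each $i$, a finite endomorphism of
$\operatorname{Sym}V_i$ of degree $q$ commuting with the stabilizer of $V_i$ in
$\tG$. We then transport these maps along the orbits of $\tG$.

If $\dim V_i=1$, take the $q$th power. Let $\dim V_i=2$. We have
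$\dim\operatorname{Lie}G\leq1$, since two vector fields independent outside a
finite set would trivialize $K_Y$. The same bound holds for the image of the
stabilizer in $\mathrm{PGL}(V_i)$. This image therefore acts generically freely
on $\P^1$, and Lemma \ref{equivariant} applies.
\end{proof}

Our counterexamples are quotients by a vector field of negative degree.

\begin{proof}[Proof of Theorem \ref{counter}]
Put $l=5-p$, and give $P=k[x,y,z]$ the weights $(1,l,l^2-1)$. The derivation
$\delta=x\partial_y+y^{l-1}\partial_z$ has degree $1-l<0$ and satisfies
$\delta^p=0$. It kills $x$, $U=y^p$, $V=z^p$ and $Q=y^l+xz$. The ring
\[
R=k[x,U,V,Q]/(Q^p-U^l-x^pV)
\]
is normal, and $P$ has degree $p$ over it, so $R=\ker\delta$. Let $X=\Proj R$.
This is a well-formed hypersurface of degree $18$ in $\P(1,6,16,9)$ for $p=2$,
and of degree $12$ in $\P(1,6,9,4)$ for $p=3$. So $-K_X$ is ample. The rank is
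$1$, since $\Proj P\to X$ is finite.

The chart $x\neq0$ is an affine plane. On the chart $U\neq0$ the cone $\Spec R$
is smooth, so $X$ has toric singularities there. The remaining point is the
vertex of the chart $V\neq0$ for the $\Gm$-action with weights $(l,p,0,l)$. The
orbit map $Q^p/U^l$ of this chart has exactly three multiple fibers, namely
$Q^p=0$, $U^l=0$ and $x^p=0$. So the graph of the vertex is a star of type
$(p,l,p)$ \cite{DemazureGraded}. Hence $X$ is klt and not toric.

Set
\[
(q,v,c)=(49,\ z^6+y^{16},\ z^4y^{120})\ \text{ for }p=2,\qquad
(q,v,c)=(19,\ z^6+y^9,\ z^3y^{24})\ \text{ for }p=3,
\]
and define
\[
\varphi(x)=vx,\qquad\varphi(y)=v^ly+x^{lq},\qquad
\varphi(z)=v^{l^2-1}z+v^{l-1}x^{l(l-1)q-1}y+c .
\]
Then $\varphi$ multiplies degrees by $q$. Since $\delta v=\delta c=0$, one checks
on $x,y,z$ that $\delta\varphi=v^{l-1}\varphi\delta$. Thus $\varphi(R)\subset R$.
At a common zero of the three polynomials with $v\neq0$, we find successively
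$x=0$, $y=0$, $z=0$. At a common zero with $v=0$ we find $x=c=0$, and again
$y=z=0$. So $\varphi$ induces an endomorphism of $X$ of degree $q^2$, which is
prime to $p$.

Suppose $X=Y/G$ with $Y$ toric and $G$ acting freely in codimension one. Away
from finitely many orbits, $\Spec P\to X$ is a torsor under $\alpha_p\rtimes\Gm$.
Pull $Y$ back along it. By purity \cite{MB}, the result extends to a $G$-torsor
$\Spec B\to\Spec P$, with a commuting action of $\alpha_p\rtimes\Gm$. On the
fiber over the origin, $\Gm$ acts through a homomorphism to $G$, hence trivially.
So $B=P\otimes B_0$, and $\dim B_0$ is the order of $G$. As $\delta$ has negative
degree, it kills $B_0$. Thus $B_0$ descends to global functions on $Y$, and $G$
is trivial. This contradicts the fact that $X$ is not toric.
\end{proof}

\section{Lifting endomorphisms}

In this section we deduce Theorem \ref{main} from the following special case,
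which is proved in Sections \ref{sec:rr} and \ref{sec:one}.

\begin{theorem}\label{core}
Let $X$ be a del Pezzo surface with $F$-regular singularities and a tame
endomorphism. If $\pi_1(X^0)=1$ and $\Cl(X)$ is torsion-free, then $X$ is toric.
\end{theorem}

Let $X$ satisfy the hypothesis of Theorem \ref{main}, and let $f$ be a tame
endomorphism. Suppose $\pi\colon Y\to X$ is finite, $Y$ is del Pezzo and
$K_Y\sim\pi^*K_X$. Then the index of $K_Y$ divides that of $K_X$, so $K_Y^2$, and
with it $\deg\pi$, is bounded in terms of $X$ \cite{Alexeev}. In particular
$\pi_1(X^0)$ is finite, and $X$ has a universal quasi-\'etale cover. As in
\cite[Proposition 4.2]{Joshi}, $f$ lifts to this cover, because removing finitely
many points from a smooth surface does not change its fundamental group. A lift
of a tame endomorphism to a finite cover is tame.

A totally invariant curve lies in the ramification divisor $R_f$, since $f$ is
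int-amplified. So does a totally invariant point, since its local fundamental
group is finite. Thus, at a point $x$ of a proper totally invariant closed set,
$R_{f^n}=\sum_{i<n}f^{i*}R_f$ is a sum of $n$ effective divisors through $x$.
Among any $r_x$ of them, some nonempty subsum is Cartier at $x$. Therefore
\begin{equation}\label{ram}
R_{f^n}\geq\dv h_n\ \text{ near $x$, for some }
h_n\in\mathfrak m_x^{\lfloor n/r_x\rfloor}.
\end{equation}

Since $H^1(X,\cO)=H^2(X,\cO)=0$, we identify $H^1(X^0,\cO)$ with the sum of the
$H^2_x(\cO)$ over the singular points. The map $f^*$ acts on the corresponding
sum over all points.

\begin{lemma}\label{classes}
Let $W\subset H^1(X^0,\cO)$ be finite-dimensional with $f^*W\subset W$. If $x$
lies in a proper totally invariant closed set, then $W$ has zero component at
$x$.
\end{lemma}
\begin{proof}
For $\xi\in W$ and $\eta\in\omega_{X,x}$, the residue pairing satisfies
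\[
\deg(f^n)\langle\xi,\eta\rangle_x
=\sum_{y\in f^{-n}(x)}\langle f^{n*}\xi,f^{n*}\eta\rangle_y .
\]
A fixed power of the ideal of the singular locus kills $W$. By \eqref{ram}, the
right side vanishes for $n\gg0$. Local duality gives $\xi_x=0$.
\end{proof}

\begin{lemma}\label{forms}
Let $0\neq\omega\in H^0(X,\Omega^{[1]}_X)$ satisfy $f^*\omega=c\omega$ with
$c\in k$. Then $\omega$ has finitely many zeros on $X^0$. If $x$ is $F$-regular
and $\omega=u\,dh$ with $u,h\in\cO_{X,x}$, then $x$ is a smooth point and
$\omega(x)\neq0$.
\end{lemma}
\begin{proof}
We have $c\neq0$, as $f$ is separable. The divisor $Z$ of zeros of $\omega$
satisfies $f^{n*}Z\leq Z$ for all $n$, so $Z=0$. For the second statement we may
assume $h(x)=0$.

If $x$ is not totally periodic, choose a smooth point $y\in f^{-n}(x)$ with
$\omega(y)\neq0$. Then $f^{n*}h$ is a coordinate at $y$, and $u$ is a unit. The
inclusion $\widehat\cO_x\to\widehat\cO_y$ splits, so $\widehat\cO_x/(h)$ is a
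direct summand of a discrete valuation ring. Hence it is normal, so $x$ is smooth
and $h$ is a coordinate.

Now let $x$ be totally invariant. Write $K_X=\dv\eta$ for a rational $2$-form
$\eta$. The cokernel of $\omega\wedge\colon\Omega\langle D\rangle\to\omega_X(D)$
has finite length at $x$, bounded independently of the Weil divisor $D$. By
\eqref{ram}, for $n\gg0$ we can write $f^{n*}\eta=f^{n*}\omega\wedge\theta$ with
$\theta\in\Omega\langle-f^{n*}K_X\rangle_x$. Taking traces gives
$\deg(f^n)\eta=\omega\wedge\Tr\theta$, with
$\Tr\theta\in\Omega\langle-K_X\rangle_x$. So there is a germ $\delta$ of
$\mu_*T_{\tX}(-\log E)$ with $u\,\delta(h)=1$. If $x$ were singular, $h$ and
$\delta(h)$ would vanish along $\mu^{-1}(x)$, a contradiction.
\end{proof}

\begin{proposition}\label{mup}
Theorem \ref{core} holds without the hypothesis on $\Cl(X)$.
\end{proposition}
\begin{proof}
Since $\pi_1(X^0)=1$, any torsion in $\Cl(X)$ is $p$-primary. Let $D$ have order
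$p$, and write $pD=\dv g$. As $f_*f^*=\deg f$, we may assume $f^*D\sim D$. Then
$\omega=dg/g\neq0$ is fixed by $f^*$, and $f$ lifts to the $\mu_p$-cover
$X'=\Spec\bigoplus_{j<p}\cO(jD)$.

Over a point where $D$ is Cartier, $X'$ is smooth by Lemma \ref{forms}. Over any
other point it is the index one cover of $D$. It is then $F$-regular \cite{CR},
and its closed point is fixed by $\mu_p$. The map $X'\to X$ is a universal
homeomorphism, and $K_{X'}$ is the pullback of $K_X$. So $X'$ satisfies the same
hypotheses as $X$. The degree of a tower of such covers is bounded, so by
induction we may assume that $X'$ is toric.

The $\mu_p$-action is given by a vector field $\delta=\delta^p$ preserving the
maximal ideals of the singular points. We claim that every vector field
preserving these ideals lifts to the minimal resolution. It suffices to treat a
homogeneous one, of weight $m$. Let $v_1,v_2$ be the primitive generators of a
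singular cone; then $\langle m,v_i\rangle\geq-1$. If both values were $-1$, the
field would send $\chi^{-m}$, which lies in the maximal ideal, to a nonzero
constant. So one value is nonnegative. The exceptional rays have generators
$v=c_1v_1+c_2v_2$ with $0<c_i<1$. Hence $\langle m,v\rangle\geq0$, which proves
the claim.

The automorphism scheme of a smooth complete toric surface is a smooth affine
group \cite{Demazure}. The semisimple element $\delta$ of its Lie algebra is
tangent to a maximal torus \cite[11.8]{Borel}. This torus acts on $X'$ with a
dense orbit and commutes with $\mu_p$. Thus $X$ is toric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
One direction is Proposition \ref{easy}. Let $f$ be a tame endomorphism of $X$.
We build a tower of covers $Y\to Y/G=X$, starting from $Y=X$. At each stage:
\begin{itemize}
\item $Y$ satisfies the hypothesis of the theorem;
\item $G$ is a finite group scheme acting freely in codimension one;
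\item $f$ lifts to $Y$, and $f\circ g=\theta(g)\circ f$ for $g$ in the identity
component $G^0$, where $\theta\in\Aut(G^0)$.
\end{itemize}

\textit{Step 1: \'etale covers.} If $\pi_1(Y^0)\neq1$, replace $Y$ by its
universal quasi-\'etale cover and $G$ by the group of all lifts. Infinitesimal
automorphisms lift uniquely along \'etale maps, so the three properties persist.

\textit{Step 2: $\alpha_p$-covers.} Suppose that $\pi_1(Y^0)=1$ and that $Y$ is
not $F$-regular. Let $W_x$ be the tight closure of zero in $H^2_x(\cO)$, and put
$W=\bigoplus W_x$. This space is finite-dimensional and stable under $f^*$ and
the Frobenius $F$. It is nonzero, because a Gorenstein point with $W_x=0$ is
$F$-regular.

If $x$ is totally periodic, then $W_x=0$ by Lemma \ref{classes}. Otherwise choose
a smooth point $y\in f^{-n}(x)$. Tight closure persists under finite extensions,
contracts from them, and is trivial at $y$. So $W_x$ is the kernel of
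$f^{n*}\colon H^2_x(\cO)\to H^2_y(\cO)$. It follows that $W$ is stable under
$G^0$.

The map $F$ is nilpotent on $W$, since a fixed vector would give an
Artin-Schreier cover of $Y^0$. The last nonzero space $F^j(W)$ is $G^0$-stable
and lies in
\[
\ker\bigl(F\text{ on }H^1(Y^0,\cO)\bigr)=H^1(Y^0,\alpha_p)
\hookrightarrow H^0(Y,\Omega_Y^{[1]}),
\]
where the torsor given locally by $t^p=h$ is sent to $dh$. The last space
contains an eigenvector $\omega$ of $f^*$, which has no divisorial zeros by Lemma
\ref{forms}. Since $H^0(Y,K_Y)=0$, every global $1$-form is a constant multiple
of $\omega$. So $\ker F$ is a line $k\xi$. It is stable under $G^0$ and $G(k)$,
so $G$ acts on it by a character $\chi$.

At an $F$-regular point $\xi$ has zero component, so $\omega$ is exact there. By
Lemma \ref{forms} such a point is smooth. Hence $Y$ is Gorenstein. The
$\alpha_p$-torsor $T\to Y^0$ defined by $\xi$ is normal, because $\omega$ has
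finitely many zeros. Let $Y'$ be the normalization of $Y$ in $k(T)$. Then
$K_{Y'}$ is the pullback of $K_Y$, and $Y'$ is unirational. A normal Gorenstein
surface with ample anticanonical class has Du Val singularities or is a cone over
an elliptic curve \cite{HW}. So $Y'$ is a Du Val del Pezzo surface.

For any point $g$ of $G$ with values in a $k$-algebra, the torsors $g^*T$ and
$\chi(g)_*T$ have the same class in $H^1(\cO)$. Since $H^0(Y^0,\cO)=k$, they
become isomorphic after a faithfully flat extension of that algebra, uniquely up
to a constant section of $\alpha_p$. The resulting lifts form an extension $G'$
of $G$ by $\alpha_p$. It acts on $Y'$, freely in codimension one, with quotient
$X$.

As $f^*\xi$ is a nonzero multiple of $\xi$, the map $f$ lifts to
$f'\colon Y'\to Y'$, and $\chi\circ\theta=\chi$ on $G^0$. For $g'\in G'^0$ over
$g$, the same uniqueness gives a unique lift $\theta'(g')$ of $\theta(g)$ with
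$f'g'=\theta'(g')f'$. The homomorphism $\theta'$ is an automorphism on $\alpha_p$
and on $G^0$, hence on $G'^0$. So we may replace $(Y,G)$ by $(Y',G')$.

The degree of the tower is bounded. It therefore ends with a surface $Y$ which is
$F$-regular and has $\pi_1(Y^0)=1$. By Proposition \ref{mup}, $Y$ is toric.

\textit{Step 3: $G$ lies in the reduced group $\Aut(Y)$.} It suffices to show
that $G^0$ preserves the isomorphism class of every line bundle $L$ on $Y^0$. Its
points then lift, locally in the flat topology, to graded automorphisms of the
Cox ring, and these form a smooth group.

Let $c_L\in\Pic(G^0\times Y^0)$ be the difference of the pullbacks of $L$ under
the action and the projection. Filter by powers of the maximal ideal
$\mathfrak n$ of $\cO(G^0)$. If some $c_L$ is nonzero, then at the first level
where this happens the leading terms lie in
$H^1(Y^0,\cO)\otimes\mathfrak n^i/\mathfrak n^{i+1}$. Their coefficients span a
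nonzero finite-dimensional space $W'$. It is stable under $f^*$, because
$(\theta\times f)^*c_L=c_{f^*L}$. Its components at totally periodic points
vanish by Lemma \ref{classes}. Any other singular point $x$ has a smooth iterated
preimage $y$. The map $H^2_x(\cO)\to H^2_y(\cO)$ is injective by $F$-regularity,
and $W'$ has no component at $y$. So $W'=0$, a contradiction.

\textit{Step 4: the three cases.} If $X$ is $F$-regular, only Step 1 occurs, so
$G$ is a finite group. Its stabilizers are quotients of local fundamental groups
of $X$, so their orders are invertible in $k$. An element of order $p$ would have
a fixed point, since $\chi(\cO_Y)=1$. Thus (a) holds.

In general, suppose that (c) fails, and let $S\neq\emptyset$ be the union of the
negative curves of $Y$. It is a connected part of the toric boundary. Since $f^*$
permutes the extremal rays of the effective cone, $S$ is totally invariant. So is
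its image in each surface of the tower. By Lemma \ref{classes}, applied to the
tight closure, each of these surfaces is $F$-regular along that image.

Suppose Step 2 was applied to one of them, with form $\omega$. That surface is
then smooth along the image of $S$, and $\omega$ pulls back to zero on the
normalization $\P^1$ of each component. As $f$ is ramified along these curves,
$f^*\omega$ vanishes along them. This contradicts Lemma \ref{forms}. So $G$ is a
finite group.

If $S$ is the whole boundary, (b) holds. Otherwise $S$ is a chain of rational
curves, on which every element of $G$ has a fixed point. That point lies over an
$F$-regular point of $X$, so (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gorenstein}]
Write $X=Y/G$ as in Theorem \ref{main}. Then $|G|K_X^2=K_Y^2\leq9$. If $X$ is not
$F$-regular, then $p=5$ divides $|G|$ and $X$ has an $E_8$ point. So $\rho(X)=1$
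and $|G|=K_Y^2=5$. A toric Gorenstein del Pezzo surface of degree $5$ has
$2\leq\rho\leq4$. Hence $G$ acts trivially on $N^1(Y)$, which contradicts
$\rho(X)=1$.

So we may assume (a). A group of order at most $9$ is supersolvable, and so its
projective representations are monomial. Apply this to the stabilizers of the
graded pieces of an invariant space of generators of the Cox ring. We obtain
variables which are permuted up to scalars, and hence an open torus preserved by
$G$. The converse is case (b) of Proposition \ref{easy}.
\end{proof}

\section{Riemann-Roch and surfaces of higher rank}\label{sec:rr}

From now on $X$ and $f$ satisfy the hypotheses of Theorem \ref{core}. In
particular, numerically equivalent Weil divisors are linearly equivalent.

For an snc divisor $B$ and any divisor $N$ on $\tX$, Riemann-Roch gives
\begin{equation}\label{rr}
\sum_j(-1)^j\chi\bigl(\Omega^j(\log B)(N)\bigr)
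=c_2\bigl(\Omega^1(\log B)\bigr)=e(\tX-B),
\end{equation}
where $e$ is the topological Euler characteristic. For a Weil divisor $D$ put
$g(D)=h^0(\tX,\cF^1(D))$, and let $n(D)$ be the number of points at which $D$ is
not Cartier. In characteristic zero, the next formula can also be read off from
Langer's local invariants \cite{Langer}, which are used in \cite{Joshi}.

\begin{corollary}\label{formula}
If $D$ is ample, then $g(D)=h^0(D)+h^0(K_X+D)+n(D)-\rho-2$.
\end{corollary}
\begin{proof}
We have $\mu_*\cF^2(D)=\cO(K_X+D)$, because $X$ is klt. The subsheaf
$\mu_*\cF^0(D)\subset\cO(D)$ has colength one at each singular point where $D$ is
Cartier, and colength zero elsewhere. Now use \eqref{rr} with $e(X)=\rho+2$,
Lemma \ref{local}, Theorem \ref{KT} and Proposition \ref{bott}.
\end{proof}

We recognize toric surfaces by the following standard criterion. An irreducible
nodal rational curve counts as a cycle.

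\begin{lemma}\label{toric}
Let $V$ be a smooth projective rational surface, and let $D\in|-K_V|$ have an
ordinary node. Then $D$ is a cycle of rational curves. If its components satisfy
two independent linear relations in $\Pic V$, then $V$ is toric with boundary
$D$.
\end{lemma}
\begin{proof}
The divisor $D$ is connected, and a component $C$ of multiplicity one has
$C\cdot(D-C)=2-2p_a(C)$. Following the components from the node gives a cycle.

A relation $\sum c_iD_i\sim0$ is determined by two consecutive coefficients. So
for each $i$ there is one with $c_i\neq0$. A $(-1)$-curve outside $D$ would meet
exactly one $D_i$ and force $c_i=0$. Hence all $(-1)$-curves lie in $D$.
Contracting them one at a time, we reach a triangle in $\P^2$, or two fibers and
two disjoint sections in a Hirzebruch surface.
\end{proof}

The use of Galois closures in the next proof goes back to Nakayama and Zhang
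\cite{NZ}.

\begin{proposition}\label{cycle}
Let $S\in|-K_X|$ satisfy $f^*S=qS$. If the corresponding member $D$ of
$|-K_{\tX}|$ is a cycle, then $X$ is toric.
\end{proposition}
\begin{proof}
We have $\deg f=q^2$, and $R_f=(q-1)S$ for degree reasons. So $f$ is
quasi-\'etale over $U=X-S$, and crepant for the pair $(X,S)$. We may assume that
$f^{-1}$ fixes each component, each node and each branch at a node of $S$. If $D$
is irreducible, blow up its node.

Let $v$ be a component of $D$ over a node of $S$. As $\deg f$ is invertible, $v$
has an extension $w$ along $f$ whose ramification index and residue degree are
invertible. Then $w$ has log discrepancy zero, so it is monomial in the two
branches. Each branch pulls back to $q$ times itself. Hence $w=v$, with
ramification index and residue degree $q$, and $w$ is the only extension. Thus
$f$ is tamely ramified along all of $D$.

Let $Z_n\to X$ be the Galois closure of $f^n$, and $U_n$ the preimage of $U$. The
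local degrees of $f^n$ over $U$ are bounded by the orders of the local
fundamental groups. So for $n\gg0$ every point of $U$ has a smooth preimage, and
$U_n$ is smooth by purity. By Abhyankar's lemma, $U_n$ has an snc
compactification $(V_n,D_n)$ which is log \'etale over $(\tX,D)$ near the
boundary. So $D_n$ is an anticanonical divisor consisting of rational curves, and
$V_n$ is rational.

The two factorizations $f^{n+1}=f^n\circ f=f\circ f^n$ give two finite \'etale
maps $U_{n+1}\to U_n$, tame at infinity, whose degrees differ by the factor
$\deg f$. The number $e(U_n)=c_2(\Omega^1(\log D_n))$ is multiplicative under
such maps. Hence $e(U_n)=0$, and $D_n$ has $\rho(V_n)+2$ components. By Lemma
\ref{toric}, $Z_n$ is toric with torus $U_n$.

Consider an element of the Galois group which fixes a boundary curve pointwise.
Its linear part is unipotent and of finite order, so the element is a
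translation. The quotient of $Z_n$ by the translations in the Galois group is
therefore toric and quasi-\'etale over $X$. As $\pi_1(X^0)=1$, it equals $X$.
\end{proof}

\begin{proposition}\label{fibration}
If $\rho=2$ and $X$ has a fibration $\pi\colon X\to\P^1$, then $X$ is toric.
\end{proposition}
\begin{proof}
We may assume that $f$ covers a map $\varphi\colon\P^1\to\P^1$. Its degree is
greater than one and invertible in $k$. The fibers of $\pi$ are irreducible.
Their multiplicities $m_b$ are pairwise coprime, since $\Cl(X)$ is torsion-free.
If $\varphi(b')=b$ with ramification index $e$, then $m_b$ divides $em_{b'}$. The
Hurwitz formula now gives $\sum(1-1/m_b)\leq2$. So there are at most two multiple
fibers, unless the multiplicities are $2,3,5$.

Suppose they are $2,3,5$. If $p\nmid30$, the icosahedral cover of $\P^1$ induces
a nontrivial \'etale cover of $X^0$, which is impossible. Otherwise let $b$ be
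the point with $m_b=p$. Every preimage $b'\neq b$ of $b$ has ramification index
divisible by $p$. Hence $\varphi(b)=b$, with index prime to $p$. Let $m,m'$ be
the other two multiplicities. Choose a $\Q$-divisor $\Theta$ of degree $1/mm'$,
supported at the corresponding points, with denominators $m$ and $m'$. For
$n\gg0$ there is a section $s$ of $\lfloor\varphi^{n*}\Theta\rfloor$ with
$s(b)\neq0$. Its trace is a section of $\lfloor\Theta\rfloor$ which does not
vanish at $b$. But $\deg\lfloor\Theta\rfloor=-1$.

So there are $l\leq2$ multiple fibers. If $l=0$, then $X$ is a Hirzebruch
surface. Otherwise choose a coordinate $t$ such that the multiple fibers are
among the fibers over $0$ and $\infty$. Call the supports of these two fibers
$F_1,F_2$.

Contract each singular fiber of $\tX$ to a pair of $(-1)$-curves. The resulting
surface is toric, with both fibers in the boundary. Indeed, contracting the
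components that miss a negative section gives a Hirzebruch surface, and a section
disjoint from the negative one passes through the at most two centers.

Each singular fiber of $\tX$ has a unique $(-1)$-curve. So it is recovered by
blowing up the node, and then repeatedly a point of the newest curve. Let $F_i^0$
be the last toric curve created over the $i$th point, or $F_i$ itself if that
fiber is smooth. Its multiplicity $m_i^0$ divides that of $F_i$, and $m_i^0\geq2$
if $F_i$ is multiple. Let $X_0$ be the toric surface whose boundary consists of
$F_1^0$, $F_2^0$ and the two sections $\sigma,\sigma'$. Modulo $\Z$, the number
$\sigma^2=-\sigma'^2$ is a sum of two reduced fractions with the coprime
denominators $m_1^0,m_2^0$. So it is nonzero, and we may assume $\sigma^2>0$. If
$F_i=F_i^0$ for both $i$, then $X=X_0$.

Suppose not, and let $D$ be the strict transform of $\sigma$ on $X$. The pullback
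$N$ of $\sigma$ from $X_0$ to $\tX$ is nef. Outside $E$, it is trivial only on
$\sigma'$ and on those $F_i$ which differ from $F_i^0$. For each such $i$, the
effective divisor $\mu^*D-N$ contains the connected component of $E$ through
$F_i^0$. This component meets both $\sigma'$ and $F_i$. Hence $D$ is ample. Since
$n(D)\leq l$ and $h^0(K_X+D)=0$, Corollary \ref{formula} gives
\[
g(D)\leq h^0(D)+l-4 .
\]

Let $y$ be a toric fiber coordinate with a pole along $\sigma$. Along a multiple
fiber, the monomials $t^j$ and $t^jy$ have pairwise distinct orders. So
$H^0(X,D)$ is spanned by $1$ and by monomials $s=t^jy$. All but at most $2-l$ of
the latter vanish on both $F_1$ and $F_2$. For these, $s\,dt/t$ is a section of
$\cF^1(D)$. Thus $g(D)\geq h^0(D)+l-3$, a contradiction.
\end{proof}

\begin{proposition}\label{higher}
If $\rho\geq2$, then $X$ is toric.
\end{proposition}
\begin{proof}
By Proposition \ref{fibration}, we may assume that the cone of curves is
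generated by the negative curves $S_1,\dots,S_n$. Then $n\geq\rho$, and
$S=\sum S_i$ supports an ample divisor $H$, so it is connected. Since $f^*$
permutes the extremal rays, we may assume $f^*S_i=qS_i$, where $q^2=\deg f$.
Write
\[
K_X+S=f^*(K_X+S)+R'.
\]
The divisor $R'$ is effective and contains no $S_i$. So $L=-(K_X+S)$ is nef.

The pair $(X,S)$ is log canonical (compare \cite{BH} for $p=0$). Indeed, a
divisorial valuation $v$ has a tamely ramified extension $w$ along $f^m$, of some
index $e$. The log discrepancies satisfy
\[
e\,a(v,X,S)\geq a(w,X,S)\geq-w(S)=-e\,v(S)/q^m,
\]
and we let $m\to\infty$. By adjunction, the different on each $S_i$ has degree at
most $2$. So $S$ is a cycle or a chain, and $D=\mu^{-1}(S)_{\mathrm{red}}$ is
snc. If $L\equiv0$, Lemma \ref{toric} and Proposition \ref{cycle} apply.

Assume $L\not\equiv0$. Then $S$ is a chain, which we number in order, and
$L\cdot S_i=0$ for $1<i<n$. The divisor $D$ is also a chain, except that an end
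with $L\cdot S_i=0$ carries a \textit{fork}: two terminal $(-2)$-curves
$T_1,T_2\subset E$ meeting the same component. We may assume that the point
$x=S_1\cap S_2$ is totally invariant.

\textit{Claim 1. If $n=\rho$, the components of $D$ span a primitive sublattice
of $\Pic\tX$.} Otherwise some integral divisor $M$ is numerically equivalent to a
$\Q$-divisor $\Gamma\neq0$ supported on $D$, with coefficients in $[0,1)$. Let
$E'$ be the part of $E$ over the $s$ singular points outside $S$. The divisor
$A=\mu_*(\Gamma-M)+\varepsilon H$ is ample, and for small $\varepsilon>0$ we have
$\lceil\mu^*A\rceil-D-E'=-M-E'$. Moreover $e(\tX-D-E')=1-s$ and
$\chi(-M-E')=\chi(-M)-s$. So \eqref{rr} becomes
\[
\chi(\cF^1(A))=\chi(-M)+\chi(K_{\tX}+D-M)-1 .
\]
The divisors $-M$ and $M-D$ are numerically the negatives of nonzero effective
divisors. The divisors $K_{\tX}+M$ and $K_{\tX}+D-M$ have negative degree on
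$\mu^*H$. So both line bundles on the right have $h^0=h^2=0$. Thus
$\chi(\cF^1(A))<0$, which contradicts Proposition \ref{bott}.

\textit{Claim 2. Let $B\not\equiv0$ be a nef Weil divisor. Suppose that the $S_i$
with $B\cdot S_i=0$ form a connected curve $F$ through $x$, along which $B$ is
Cartier. Then $B$ has a section not vanishing at $x$.} The curve $F$ is a fiber
of the contraction $\psi$ defined by $B$. Since $R^1\psi_*\cO_X=0$, the sheaf
$\cO(B)$ is trivial near $F$ \cite[\S12]{Lipman}. Hence $q^mB\sim f^{m*}B$ has a
section not vanishing at $x$ for $m\gg0$. Its trace does not vanish at $x$,
because $x$ is totally invariant and $\deg f$ is invertible.

Suppose $n>\rho$. A nontrivial relation $\sum c_iS_i\equiv0$ in a chain has
$c_1c_n\neq0$. It gives $c_1L\cdot S_1+c_nL\cdot S_n=0$, so $L$ is positive on
both ends. Claim 2 applies to $L$. Adding the resulting divisor to $S$ gives a
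member $\Delta$ of $|-K_X|$.

Suppose $n=\rho$. By Claim 1 and unimodularity, there are divisors on $\tX$ with
arbitrary prescribed degrees on the components of $D$. If $D$ has a fork, take
$M$ with degrees $1,-1$ on $T_1,T_2$ and $0$ on the other components. Then
$\mu_*M$ is numerically trivial but not Cartier, which is impossible. So $D$ is a
chain. The divisor $-K_{\tX}-D$ has degree $1$ on its two ends and $0$ on the
other components. Write it as $M_1+M_2$, where each $M_i$ has degree $1$ on one
end and $0$ on the rest of $D$. Claim 2 applies to both $\mu_*M_i$. Adding the
two resulting divisors to $S$ gives a member $\Delta$ of $|-K_X|$.

In both cases $\Delta=S$ near $x$, so the corresponding member of $|-K_{\tX}|$
has a node. By Lemma \ref{toric}, $\Delta$ is reduced. It therefore has at least
$\rho+2$ components. The same lemma shows that $\tX$, and hence $X$, is toric.
\end{proof}

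\section{Surfaces of rank one}\label{sec:one}

It remains to prove Theorem \ref{core} for $\rho=1$. Write $\Cl(X)=\Z H$ with $H$
ample, and $-K_X\sim aH$. We use the following theorem of Hwang and Keum.

\begin{theorem}[\cite{HK1,HK2}]\label{HK}
Let $V$ be a complex del Pezzo surface of rank $1$ with $H_1(V^0,\Z)=0$ and at
least four singular points. Then $V$ has a singular point of type $(2,3,5)$, and
the fundamental group of $V^0$ is the alternating group of order $60$.
\end{theorem}

\begin{corollary}
The surface $X$ has at most three singular points.
\end{corollary}
\begin{proof}
As $\Cl(X)$ is torsion-free, the components of $E$ span a primitive sublattice of
$\Pic\tX$. Over $\C$ this says that $H_1(X^0,\Z)=0$, which settles the case
$p=0$. Let $p>0$. We have $H^2(T_{\tX}(-\log E))=0$ by Proposition \ref{bott},
and $H^2(\cO_{\tX})=0$. So $(\tX,E)$ lifts to characteristic zero, with the same
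Picard lattice. Contracting $E$ there gives a del Pezzo surface $V$ of rank $1$
with the same graphs and with $H_1(V^0,\Z)=0$. Suppose it has at least four
singular points. Then $X$ has an $F$-regular point of type $(2,3,5)$, so $p>5$.
The Galois cover of degree $60$ then specializes to a connected \'etale cover of
$X^0$ \cite[XIII]{SGA1}, a contradiction.
\end{proof}

Choose points $x_1,x_2,x_3$ including all singular points. Let $r_i$ be the
orders of their local class groups. Since $\Pic\tX$ is unimodular and $E$ spans a
primitive sublattice, $\Cl(X)$ surjects onto the product of these groups. So the
$r_i$ are pairwise coprime, $H$ generates each local class group, and
$H^2=1/r_1r_2r_3$.

The \textit{degree} of a curve in $|mH|$ is $m$. Put $R=\bigoplus_mH^0(X,mH)$,
$h(m)=\dim R_m$ and $g(m)=g(mH)$. Corollary \ref{formula} reads
\begin{equation}\label{star}
g(m)=h(m)+h(m-a)-\#\{i: r_i\mid m\}\qquad(m>0).
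\end{equation}
In particular,
\begin{equation}\label{small}
h(r_i)>0\quad\text{whenever } r_i<a .
\end{equation}
By Theorem \ref{KT} and duality, $H^1(X,mH)=0$ for all $m$. Also
\begin{equation}\label{h2}
H^2(X,\Omega_X^{[1]}(mH))=0\qquad(m\geq0).
\end{equation}
For $m>0$ this is Theorem \ref{KT}. For $m=0$, Lemma \ref{local} identifies the
group with $H^2(\cF^1(0))$. Its dual $H^0(\Omega^1_{\tX}(\log E))$ is the space
of relations among the components of $E$ in $\Pic\tX\otimes k$, which is zero.

Finally, if a curve $C$ has $h^0(K_X+C)=0$, then $H^1(\cO_{\tC+E})=0$. In that
case $C\cong\P^1$, and $\tC+E$ is an snc forest of rational curves.

\begin{lemma}\label{rigid}
Let $C$ be a curve of degree at most $a$ such that $\tC$ is a $(-1)$-curve. Then
$\tC+E$ is snc, and $\tC$ does not meet the central curve of a star.
\end{lemma}
\begin{proof}
Let $\mathcal T$ and $\mathcal N$ be the kernel and image of
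$T_{\tX}(-\log E)\to N_{\tC}=\cO(-1)$. Outside a finite set, $\mu_*\mathcal T$
contains $T_X(-C)=\Omega^{[1]}_X(-K_X-C)$. So $H^2(X,\mu_*\mathcal T)=0$ by
\eqref{h2}, and hence $H^2(\tX,\mathcal T)=0$. By Proposition \ref{bott},
$H^1(T_{\tX}(-\log E))=0$. Therefore $H^1(\mathcal N)=0$, so
$\mathcal N=N_{\tC}$. This means that $\tC+E$ is snc.

It also follows that $H^1(\tX,\mathcal T)=0$, and so $R^1\mu_*\mathcal T=0$ by
the Leray sequence. If $\tC$ met a central curve, then
$\mathcal T=T_{\tX}(-\log(E+\tC))$ would surject onto the tangent bundle of that
curve twisted by at least four points. This quotient has $H^1\neq0$, a
contradiction.
\end{proof}

The next lemma counts singular points of preimages, in the spirit of \cite{ARV}.
It takes the place of the Chern number inequality in \cite{Totaro}.

\begin{lemma}\label{node}
Let $C$ be an irreducible curve with two branches $\beta_1,\beta_2$ at some
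point. If $C^2<2\,\beta_1\cdot\beta_2$, then $C$ is totally periodic.
\end{lemma}
\begin{proof}
For an irreducible curve $D$, let $\sigma(D)$ be the sum of the local
intersection numbers over all ordered pairs of distinct branches of $D$. Since
$K_{\tX}\cdot\widetilde D\leq-1$, adjunction gives
$\widetilde D^2\geq\sigma(\widetilde D)-1$. Adding the exceptional contributions,
which are nonnegative, gives $D^2\geq\sigma(D)-1$.

Let $f^*H\sim qH$, and write $f^{n*}C=\sum e_iD_i$. The pullbacks of $\beta_1$
and $\beta_2$ have no common branch, and their total intersection number is
$q^{2n}\beta_1\cdot\beta_2$. Hence
\[
q^{2n}C^2\geq2q^{2n}\,\beta_1\cdot\beta_2-\sum e_i^2 .
\]
We have $\sum e_i\leq q^n\deg C$. So it suffices to show that $\max e_i=o(q^n)$
when $C$ is not totally periodic.

The number $e_i$ is the product of the ramification indices of $f$ along
$D_i,f(D_i),\dots,f^{n-1}(D_i)$. If $C$ is not periodic, these curves are
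distinct, so $e_i$ is bounded. Otherwise we may assume $f(C)=C$. The curves are
then distinct until they reach $C$. So $e_i=O(e^n)$, where $e$ is the
multiplicity of $C$ in $f^*C$. Finally $e<q$ unless $f^*C=qC$.
\end{proof}

Let $w$ be the least degree of a curve on $X$.

\begin{proposition}
If $w<a$, then $X$ is toric.
\end{proposition}
\begin{proof}
Let $C=\{s=0\}$ have degree $w$. Then $C\cong\P^1$, and its different has degree
$2+(K_X+C)\cdot C<2$. The coefficient at a point $x_i\in C$ is $1-1/r_i$ if
$(X,C)$ is plt there, and is at least $1$ otherwise.

Suppose $C$ contains three singular points. They must be plt, so their graphs are
chains, and $\{r_i\}=\{2,3,5\}$. Then $w(a-w)=1$, so $a=2$ and $K_X^2=2/15$. But
$E$ has at most seven components, so $K_X^2\geq K_{\tX}^2\geq2$.

So we may assume that $C$ is Cartier at $x_1$ and that the different vanishes
there. Then $r_1\mid w$, and \eqref{small} gives $w=r_1$. In the same way, any
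other $x_i$ outside $C$ has $r_i=w$, and hence $r_i=1$. So we may assume that the
coefficient of the different at $x_2$ is $1-1/r_2$.

The $\Q$-divisor $H|_C$ has degree $1/r_2r_3$, with denominators $r_2,r_3$ at
$x_2,x_3$. Its section ring is $k[u,v]$, with $\deg u=r_2$ and $\deg v=r_3$.
Since $H^1(X,mH)=0$ for all $m$, the subring $R/(s)\subset k[u,v]$ contains
everything in degrees divisible by $r_3$. It is all of $k[u,v]$ if $(X,C)$ is
plt. If it contains $u$, then $R$ has three generators, and $X$ is a weighted
projective plane.

Suppose that $u\notin R/(s)$. Then $r_3>1$, and the coefficient at $x_3$ is
$1+d/r_3$ for an integer $d\geq0$. Comparing degrees gives
\[
a-w=r_3-dr_2 .
\]
If $d=0$, then $K_X+C$ is Cartier at $x_3$. As $C$ is smooth, the different would
vanish there. So $d\geq1$ and $r_3>r_2$. Hence $R$ agrees with $k[s]$ in degrees
at most $r_2$.

Now \eqref{star} gives $g(r_2)=h(r_2-a)-1$. So $r_2-a$ is a nonnegative multiple
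of $w$, and $g(r_2)=0$. Multiplying by a power of $s$, we get $g(a)=0$. By
\eqref{star} this forces $r_2\mid a$, so $r_2=a$ and $K_X$ is Cartier at $x_2$.
Let $\alpha$ be the log discrepancy of the curve over $x_3$ which meets $\tC$.
Then
\[
1/r_3=-K_X\cdot C=\tC^2+1+\alpha .
\]
Thus $\tC^2=-1$ and $\alpha=1/r_3$. This contradicts Lemmas \ref{graphs}(i) and
\ref{rigid}.
\end{proof}

\begin{proposition}
If $w\geq a$ and $g(a)>0$, then $X$ is toric.
\end{proposition}
\begin{proof}
Let $\delta\neq0$ be a section of $T_{\tX}(-\log E)$. By the dual of \eqref{h2},
it cannot vanish along a curve of degree at least $a$. So it has finitely many
zeros on $X$. Contraction with $\delta$ gives exact sequences
\[
0\to\cO((m-a)H)\to\Omega\langle mH\rangle\to\cO(mH)\to Q_m\to0
\]
with $Q_m$ of finite length. Let $m>0$. Proposition \ref{bott} and Theorem
\ref{KT} show that $R_m\to Q_m$ is surjective. By \eqref{star}, $Q_m$ has length
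$\#\{i:r_i\mid m\}$. The contraction factors through $\mu_*\cF^0(mH)$, so $Q_m$
is nonzero at each singular point $x_i$ with $r_i\mid m$.

Order the points so that $r_1\leq r_2\leq r_3$. If $r_3=1$, then $h(1)\geq3$, so
$a=1$ and $X$ is Gorenstein of degree $1$. But such a surface has $h(1)=2$. So
$r_3>1$.

For each $i$ with $r_i>1$, choose $y_i\in R_{r_i}$ not vanishing at $x_i$. It is
irreducible, because the degree of each factor is divisible by $r_i$. For the
indices with $r_i=1$, choose linearly independent $y_i\in R_1$. The curves
$y_1=0$ and $y_2=0$ are distinct and pass through $x_3$. Their intersection
number is $1/r_3$, so they meet nowhere else. Hence the $y_i$ have no common
zero. Then $R$ is finite over $k[y_1,y_2,y_3]$, of degree $r_1r_2r_3H^2=1$, and
the two rings are equal.
\end{proof}

\begin{proposition}
If $w\geq a$ and $g(a)=0$, then $X$ is toric.
\end{proposition}
\begin{proof}
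By \eqref{small}, all $r_i\geq a$. By \eqref{star}, exactly $h(a)+1$ of them
divide $a$. So we may assume $r_1=a$.

\textit{Case 1: $h(a)>0$.} By coprimality we may assume $a=r_1=r_2=1$. Put
$r=r_3$. Every $C\in|-K_X|$ is irreducible, with $C^2=1/r$. We claim that for
some such $C$, the corresponding member of $|-K_{\tX}|$ is a cycle. Then $C$ has
two branches at a point, meeting with multiplicity at least $1/r$. So $C$ is
totally periodic by Lemma \ref{node}, and Proposition \ref{cycle} applies.

If $r=1$, then $X$ is a Gorenstein surface of type $E_8$, and $p\neq2,3,5$. So
$X$ is a sextic $W^2+Z^3+cU^4Z+U^5V=0$ in $\P(1,1,2,3)$; see
\cite[\S2]{Joshi} and \cite[Theorem B.6]{Lacini}. For $c=0$ there is a
$\Gm$-action, contrary to $g(a)=0$. For $c\neq0$ the curve $V=tU$ with
$4c^3+27t^2=0$ is nodal and lies in $X^0$.

If $r>1$, any $C\in|-K_X|$ passes through $x_3$. Write
$-K_{\tX}\sim\tC+\sum m_iE_i$, where $m_i\geq1$ for the curves over $C$. By
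adjunction, $\tC\cong\P^1$ and $\tC\cdot\sum m_iE_i=2$. So $\tC\cdot E\leq2$, and
\[
1/r=-K_X\cdot C=\tC^2+\alpha+\alpha'.
\]
Here $\alpha\geq1/r$ belongs to a curve over $x_3$ meeting $\tC$. The number
$\alpha'$ belongs to the second intersection, and is $1$ if there is none. Hence
$\tC^2=-1$. If $\tC\cdot E=1$, then $\alpha=1/r$, contrary to Lemmas
\ref{graphs}(i) and \ref{rigid}. So $\tC$ meets two reduced branches of
$\sum m_iE_i$, transversally by Lemma \ref{rigid}. Lemma \ref{toric} proves the
claim.

\textit{Case 2: $h(a)=0$.} Then $w,r_2,r_3>a$, and $K_X$ generates the local
class groups at $x_2$ and $x_3$. By \eqref{star} there is a curve
$C\in|-2K_X|$. It is irreducible since $w>a$, and $\tC+E$ is an snc forest since
$h(a)=0$. By Lemma \ref{graphs}(ii) we have $r_2,r_3\geq3$, so $C$ passes through
$x_2$ and $x_3$.

For each singular $x_i\in C$, let $\alpha_i,z_i$ be the invariants of the curve
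over $x_i$ which meets $\tC$. As $K_X$ is Cartier at $x_1$,
\[
\tC^2+\alpha_2+\alpha_3=-K_X\cdot C=\frac{2a}{r_2r_3}<\frac1{r_2}+\frac1{r_3}.
\]
So $\tC^2=-1$. In the member of $|-2K_{\tX}|$ over $C$, these curves have
positive integer coefficients $m_i=z_i+2(1-\alpha_i)$. Intersecting with $\tC$
gives $\sum m_i=3$. If $x_1$ were a singular point on $C$, then $m_1=z_1$ would
be even, since $C$ is Cartier at this Du Val point. This is impossible, so we may
assume $m_2=1$ and $m_3=2$.

Thus $z_3=2\alpha_3$, and Lemma \ref{graphs}(ii) gives $r_3=13$ and $z_3=14/13$.
Also $2\alpha_2-1=z_2>0$. An exceptional curve of self-intersection $-b$ has
$\alpha\leq2/b$ and $z\geq1/b$. So $z_2\geq1/3$, and
\[
\frac4{13}>\frac{4a}{13r_2}=C^2=-1+z_2+z_3\geq\frac13+\frac1{13}.
\]
This is a contradiction, so Case 2 does not occur.
\end{proof}

The last three propositions and Proposition \ref{higher} prove Theorem
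\ref{core}, and with it Theorem \ref{main}. For del Pezzo surfaces with a tame
endomorphism, the outcome is as follows.
\begin{itemize}
\item If $p=0$ or $p>5$, all of them are quasi-\'etale quotients of toric
surfaces by groups of order invertible in $k$.
\item If $p=2$, $3$ or $5$, those whose singular points are Du Val or $F$-regular
are the quotients listed in Theorem \ref{main}.
\item If $p=2$ or $3$, there are others, which are not quotients of this kind.
\end{itemize}
We do not classify the surfaces with a point that is neither Du Val nor
$F$-regular. For $p=5$ such a point is a non-Gorenstein point of type $(2,3,5)$,
and we do not know whether it can occur.

\end{document}
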